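\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Leb}{Leb}

\title{Entropy Production for Measured Quantum Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the von Neumann entropy of a wave packet on the quantized torus which is evolved by a quantum map and indirectly measured at every step, with the outcomes discarded. Zurek and Paz conjectured in 1994 that such an entropy grows at a rate equal to the sum of the positive Lyapunov exponents, independently of the coupling to the environment. We prove this for smooth nonlinear maps in every dimension, without assuming uniform hyperbolicity or ergodicity, and for every measurement precision $N^{-\gamma}$ with $0<\gamma<1$. Our formula holds until the most unstable degree of freedom saturates, which can take almost three Ehrenfest times. In one degree of freedom we find the entropy at all logarithmic times.

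The proof uses a bound on nonnegative trigonometric polynomials which improves on the one obtained by counting frequencies.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

A quantum system which is measured, but whose outcomes are not read, passes from a pure state to a mixed one. Zurek and Paz \cite{ZP} proposed that for a classically chaotic system the speed of this process depends on the system alone. After a transient, the von Neumann entropy should grow linearly, with slope equal to the sum of the positive Lyapunov exponents. The strength of the measurement should affect only the transient. They derived this for an inverted harmonic oscillator, and the general statement is known as the Zurek--Paz conjecture. It has been tested numerically many times, but we know of no proof for a nonlinear system.

In this paper we prove the conjecture for quantum maps on the torus, using the model of repeated indirect measurement of Borns-Weil and Oltman \cite{BO}. They move each Kraus operator through the evolution by Egorov's theorem and multiply the resulting symbols, which replaces a quantum history by a function of one classical orbit. This works until the Ehrenfest time, whereas much of the entropy is produced later. We therefore use their argument on a bounded number of short windows, and restart it at the end of each. Oseledets' theorem then relates the classical orbits found in different windows.

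\subsection{Model}\label{ss:model}

The state space is the quantized torus $H_N\simeq\mathbb C^{N^d}$, where $N$ is even and $h=(2\pi N)^{-1}$. We write $\Op=\Op_N$ for the Weyl quantization on $H_N$. The evolution $U$ is a fixed finite product of metaplectic operators $\widehat M_N$, with $M\in \mathrm{Sp}(2d,\Z)$, and of propagators $e^{-2\pi iN\Op(p)}$, with $p\in C^\infty(\T^{2d};\R)$. It quantizes a smooth symplectic map $\phi$ of $\T^{2d}$. At almost every $z\in\T^{2d}$ this map has Lyapunov exponents $\pm\lambda_j(z)$, where
\[
\lambda_1(z)\ge\dots\ge\lambda_d(z)\ge0 .
\]

Fix $0<\gamma<1$ and a real $f\in C_c^\infty(\R^d)$ with $\|f\|_{L^2}=1$. For $q\in\T^d$, let $f_q(x)$ be the periodization of $N^{\gamma d/2}f(N^\gamma(x-q))$. The Kraus operators $\Op(f_q)$ measure the position to precision $N^{-\gamma}$. Discarding the outcome gives the channel
\begin{equation}\label{eq:posmeas}
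\rho\longmapsto\int_{\T^d}\Op(f_q)\,\rho\,\Op(f_q)^*\,dq .
\end{equation}
Let $\cN$ be either \eqref{eq:posmeas} followed by the same measurement of the momentum, or \eqref{eq:posmeas} alone. In the second case we assume that two consecutive positions determine the point in phase space, in the sense of \eqref{eq:obs} below. This holds for the standard map and for Arnold's cat map. One step of the dynamics is
\[
\Phi(\rho):=U\cN(\rho)U^* .
\]

The initial state $\rho_z$ is the coherent state at $z$ (see \S\ref{ss:torus}), and the entropy is $\cS(\rho):=-\tr\rho\log\rho$. Put
\begin{equation}\label{eq:beta}
\gamma_0:=\max(\gamma,\tfrac12),\qquad \beta:=\gamma+\gamma_0-1 .
\end{equation}

\begin{thm*}[Main result]
Suppose $n/\log N\to\tau\in(0,\infty)$ as $N\to\infty$. Then
\[
\frac{\cS(\Phi^n\rho_z)}{\log N}\longrightarrow\sum_{j=1}^d\big(\lambda_j(z)\tau+\beta\big)_+
\]
in Lebesgue measure on the set of $z$ with $\lambda_1(z)\tau+\beta\le1$. If $d=1$, the left side converges in measure on all of $\T^2$, to $\min\{1,(\lambda_1(z)\tau+\beta)_+\}$.
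\end{thm*}

The measurement enters only through the offset $\beta$. If $\gamma\ge\frac12$, the slope is $\sum_j\lambda_j(z)$ from the start. If $\gamma<\frac12$, the $j$th degree of freedom begins to contribute its slope $\lambda_j(z)$ at time $(\frac12-\gamma)\log N/\lambda_j(z)$. This is when the packet, of initial width $N^{-1/2}$, has been stretched to the precision of the measurement.

For $\gamma\le\frac12$ the formula holds up to time $(\frac32-\gamma)\log N/\lambda_1(z)$, while the Ehrenfest time is at most $\frac12\log N/\lambda_1(z)$. Theorem \ref{t:main} is a stronger version, which allows other measurements and gives bounds at all logarithmic times. In \S\ref{s:examples} we show that the formula can fail at later times, and also when $\gamma=0$.

\subsection{Previous Work}

The prediction of \cite{ZP} was examined for the kicked rotor by Miller and Sarkar \cite{MS}, and for a driven double well by Monteoliva and Paz \cite{MP}. For quantum maps see Bianucci, Paz and Saraceno \cite{BPS} and Alicki et al.\ \cite{ALPZ}. Pattanayak \cite{Pat} explained the growth by the transport of Fourier modes of the Wigner function. These works are numerical or heuristic.

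The rigorous results we know that identify such a rate concern linear dynamics. Bianchi, Hackl and Yokomizo \cite{BHY} computed the growth of entanglement entropy for quadratic Hamiltonians and Gaussian states. De Palma and Hackl \cite{DH} allowed arbitrary initial states. For cat maps, Benatti et al.\ \cite{BCDFV} compared quantum and classical dynamical entropies on a logarithmic time scale, and Fannjiang, Nonnenmacher and Wo\l owski \cite{FNW} computed the relaxation time in the presence of noise.

For nonlinear systems, Benoist, Fraas and Fr\"ohlich \cite{BFF} showed that the measurement record is classical at fixed times, and \cite{BO} reached the Ehrenfest time on the torus. Hern\'andez, Ranard and Riedel \cite{HRR} and Galkowski and Zworski \cite{GZ} compared Lindblad and Fokker--Planck evolutions beyond that time, for diffusion strengths down to the order $h^{4/3}$. See Smith \cite{Sm} for subelliptic diffusion. These papers do not compute the entropy. Our measurement produces diffusion of strength $h^{2-2\gamma}$, so we cover every power of $h$ strictly between $h^2$ and $1$.

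Several other ideas are borrowed. Products of cutoffs over times longer than the Ehrenfest time go back to Anantharaman \cite{An}. Following frequencies under the linearized map is the approach of Faure, Roy and Sj\"ostrand \cite{FRS} to transfer operators. The cone argument is standard in Pesin theory \cite{BP}, and the count of itineraries is that of Ruelle's inequality \cite{Ru}. The induction on scales in Appendix \ref{a:scales} is modeled on the dimension theory of Ledrappier and Young \cite{LY}.

\section{Background}\label{s:background}

We call a quantity \emph{negligible} if it is $O(N^{-\infty})$, uniformly in all auxiliary parameters. Since $\dim H_N=N^d$, the choice of operator norm does not matter here, and a sum of polynomially many negligible terms is negligible. We write $|\cdot|$ for the Euclidean norm and for the distance to $0$ on a torus. Small elements of $\T^{2d}$ are identified with vectors. Throughout, $N$ is large.

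\subsection{The Quantized Torus}\label{ss:torus}

For the material in this subsection see \cite[\S2]{BO}, \cite[\S2.2]{DJ} and \cite[Chapters 4 and 11]{Zw}. Let $\sigma((x,\xi),(y,\eta)):=\xi\cdot y-x\cdot\eta$, and let $e_\kappa(\zeta):=e^{2\pi i\sigma(\kappa,\zeta)}$ for $\kappa\in\Z^{2d}$. For $v\in\T_N:=N^{-1}\Z^{2d}/\Z^{2d}$, represented in $[-\frac12,\frac12)^{2d}$, the \emph{translation} $W_v:=\Op(e_{Nv})$ is unitary. The product $W_uW_v$ is a unimodular multiple of $W_{u+v}$, and
\begin{equation}\label{eq:weyl}
W_u\Op(a)W_u^*=\Op(a(\cdot-u)),\qquad W_uW_vW_u^*=e^{2\pi iN\sigma(u,v)}W_v .
\end{equation}
The $W_v$ form an orthonormal basis for the inner product $N^{-d}\tr(X^*Y)$. We write $X=\sum_v\widehat X(v)W_v$, and call $\widehat X(v)$ the coefficient of $X$ at the \emph{displacement} $v$.

\begin{defi}[symbol class]
For $0\le\delta<\frac12$, the class $S_\delta$ consists of the $a\in C^\infty(\T^{2d})$ with $|\partial^\alpha a|\le C_\alpha N^{\delta|\alpha|}$ for all $\alpha$.
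\end{defi}

Families of symbols are always bounded in their class. The following standard facts hold uniformly for $a,b\in S_\delta$.
\begin{enumerate}
\item[(S1)] $\|\Op(a)\|\le C_d\sup|a|+O(N^{\delta-1/2})$, and $\Op(a)^*=\Op(\bar a)$.
\item[(S2)] Up to a negligible error, $\Op(a)\Op(b)$ is the quantization of a symbol in $ab+N^{2\delta-1}S_\delta$ supported in $\supp a\cap\supp b$.
\item[(S3)] Up to a negligible error, $U^*\Op(a)U$ is the quantization of a symbol in $a\circ\phi+N^{2\delta-1}S_\delta$ supported in $\phi^{-1}(\supp a)$. The same holds for $U^*$ and $\phi^{-1}$ in place of $U$ and $\phi$.
\item[(S4)] For fixed $\eta>0$, the coefficients of $\Op(a)$ at $|v|\ge N^{\delta-1+\eta}$ are negligible. Also $N^{-d}\tr\Op(a)^*\Op(a)=\int|a|^2+O(N^{-\infty})$.
\end{enumerate}
Here (S3) is Egorov's theorem for a single step, and (S4) follows from the decay of the Fourier coefficients of $a$.

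A \emph{partition at scale} $r=N^{-\delta}$ is a smooth partition of unity $(\varphi_q)$, indexed by a grid of spacing comparable to $r$, such that $0\le\varphi_q\le1$, $\supp\varphi_q\subset B(q,r)$, and all partial sums are bounded in $S_\delta$.

Let $\psi_0\in H_N$ be the normalized periodization of $e^{-\pi N|x|^2}$. The \emph{coherent state} at $z$ is $\psi_z:=W_{\lfloor Nz\rfloor/N}\psi_0$, and $\rho_z:=|\psi_z\rangle\langle\psi_z|$. By \eqref{eq:weyl},
\begin{equation}\label{eq:resolution}
\int_{\T^{2d}}\rho_z\,dz=N^{-d}I .
\end{equation}
Poisson summation gives $\langle\psi_0,W_v\psi_0\rangle=e^{-\pi N|v|^2/2}+O(N^{-\infty})$. So for $b\in S_\delta$, the number $\langle\psi_z,\Op(b)\psi_z\rangle$ is, up to a negligible error, a Gaussian average of $b$ of width $N^{-1/2}$. Together with (S2), this gives
\begin{equation}\label{eq:coherent}
\begin{aligned}
&\widehat{\rho_z}(v)\text{ is negligible if }|v|\ge N^{-1/2+\eta},\text{ for fixed }\eta>0,\\
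&\Op(a)\psi_z\text{ is negligible if }a\in S_\delta\text{ vanishes on }B(z,N^{-\delta}).
\end{aligned}
\end{equation}

\subsection{Measurement Procedure}\label{ss:measurement}

The measured coordinates are given by a map $\pi$, which is either the identity of $\T^{2d}$ or the projection $(x,\xi)\mapsto x$. We assume that for all $\zeta,\zeta'\in\T^{2d}$,
\begin{equation}\label{eq:obs}
|\zeta-\zeta'|\le C\big(|\pi\zeta-\pi\zeta'|+|\pi\phi(\zeta)-\pi\phi(\zeta')|\big).
\end{equation}
This is trivial when $\pi$ is the identity.

\begin{defi}[measurement of strength $\gamma$]\label{d:meas}
Let $\nu=\nu_N$ be a probability measure on $\T_N$, and let
\[
\cN(X):=\sum_w\nu(w)W_wXW_w^* .
\]
By \eqref{eq:weyl}, $\cN(W_v)=\widehat\nu(v)W_v$ for a scalar $\widehat\nu(v)$. We call $\cN$ a \emph{measurement of $\pi$ of strength $\gamma$} if for every $\eta>0$ the quantities
\[
\nu\{|w|>N^{\gamma-1+\eta}\}\qquad\text{and}\qquad\sup_{|\pi v|>N^{-\gamma+\eta}}|\widehat\nu(v)|
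\]
are negligible. We call $w$ a \emph{kick}.
\end{defi}

The channels of \S\ref{ss:model} are of this form. Indeed, expanding $f_q$ in a Fourier series and integrating in $q$ writes \eqref{eq:posmeas} as an average over the momentum kicks $j/N$, $j\in\Z^d$, with probabilities $N^{-\gamma d}|\hat f(N^{-\gamma}j)|^2$. Moreover $\widehat\nu(v)=\int f_q(0)f_q(\pi v)\,dq$ vanishes for $|\pi v|>CN^{-\gamma}$. The momentum measurement is treated in the same way. Gaussian kicks of variance $N^{2\gamma-2}$, which describe a diffusive environment, give another example.

\subsection{Evolution Procedure}\label{ss:evolution}

Choose $\Lambda\ge1$ with $\|D\phi^{\pm1}\|\le e^{\Lambda-1}$. By \cite[Appendix C]{BO}, for $s\ge0$,
\begin{equation}\label{eq:deriv}
\|\partial^\alpha(a\circ\phi^{s})\|_{L^\infty}\le C_\alpha e^{\Lambda|\alpha|s}\|a\|_{C^{|\alpha|}} .
\end{equation}
The chain rule also gives $\|D^2\phi^{\pm s}\|\le Ce^{2\Lambda s}$.

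Fix $c>0$ with $20c<\min(\gamma,1-\gamma)$. If $\gamma<\frac12$, we also require $20c<\frac12-\gamma$. Fix an integer $k\ge2$ with $k>200\Lambda\tau/c$. We consider times $n=km$ with $n/\log N\to\tau$, divided into $k$ \emph{windows} of length $m$. Then
\begin{equation}\label{eq:window}
e^{\Lambda m}\le N^{c/100}.
\end{equation}
We have $\Phi^m(X)=\E\,VXV^*$, where
\[
V=UW_{w_m}\cdots UW_{w_1}
\]
and the kicks $w_s$ are independent with law $\nu$. Call $V$ \emph{tame} if $|w_s|\le N^{\gamma-1+c}$ for all $s$. This fails only with negligible probability. Note that $U^m$ is tame.

The next three propositions describe one window, and are proved in Appendix \ref{a:window}. The first follows the position in phase space.

\begin{prop}\label{p:local}
Let $c\le\delta\le1-\gamma_0-c$. Suppose $a\in S_\delta$ is supported in $B(\zeta,N^{-\delta})$ and $a'\in S_\delta$ vanishes on $B(\phi^m\zeta,N^{-\delta+c/50})$. Then $\Op(a')V\Op(a)$ is negligible for tame $V$.
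\end{prop}

The second is the product formula of \cite[\S3]{BO}, with the kicks as Kraus operators.

\begin{prop}\label{p:product}
Suppose $\gamma<\frac12$ and $V$ is tame. Then $b_V:=\prod_{s=1}^me_{Nw_s}\circ\phi^{s-1}$ is bounded in $S_{\gamma+3c/2}$, and $\|V-U^m\Op(b_V)\|=o(1)$ uniformly.
\end{prop}

The third says that displacements move like tangent vectors, and that the measurement removes the large ones.

\begin{prop}\label{p:displace}
Let $a,a'\in S_c$ with $\supp a\subset B(\zeta,N^{-c})$. The coefficient of $\Phi^m\big(\Op(a)W_v\Op(a')\big)$ at $v'$ is negligible unless
\[
|v|\le N^{-\gamma+2c}\qquad\text{and}\qquad |v'-D\phi^m(\zeta)v|\le N^{-c/2}|v|+N^{-1+3c}.
\]
\end{prop}

\subsection{Lyapunov Exponents}\label{ss:lyapunov}

We use Oseledets' theorem in the following form \cite{BP}. On an invariant set of full measure there are measurable invariant functions $\chi_1>\dots>\chi_{r}$ and measurable complementary projections $\Pi_1,\dots,\Pi_{r}$ of $\R^{2d}$, where $r$ may depend on the point. They satisfy $D\phi(\zeta)\Pi_i(\zeta)=\Pi_i(\phi\zeta)D\phi(\zeta)$, and
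\begin{equation}\label{eq:oseledets}
s^{-1}\log|D\phi^s(\zeta)v|\longrightarrow\chi_i(\zeta)\qquad(s\to\pm\infty)
\end{equation}
uniformly over unit vectors $v$ in the range of $\Pi_i(\zeta)$. Let $d_i$ be the rank of $\Pi_i$. Since $\phi$ is symplectic, the $\chi_i$ repeated $d_i$ times are the numbers $\pm\lambda_1,\dots,\pm\lambda_d$.

By the theorems of Lusin and Severini--Egorov, this set contains compact sets $K$ of measure arbitrarily close to $1$ on which $r$, $\chi_i$, $\Pi_i$ are continuous and \eqref{eq:oseledets} is uniform. Fix such a $K$, and put
\[
K_m:=K\cap\phi^m(K)\cap\phi^{-m}(K).
\]
Constants $C$ and terms $o(1)$ may depend on $c$, $k$ and $K$. The constants in $O(c)$ depend only on $d$.

\begin{defi}[chain]
A \emph{chain} is a sequence $\zeta_0,\dots,\zeta_{k-1}\in K_m$ with $|\zeta_{j+1}-\phi^m\zeta_j|\le N^{-c/2}$. A \emph{tangent chain with error $\omega>0$} over it is a sequence $v_0,\dots,v_{k-1}\in\R^{2d}$ with
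\[
|v_{j+1}-D\phi^m(\zeta_j)v_j|\le N^{-c/2}|v_j|+\omega .
\]
\end{defi}

Since $k$ is fixed, uniform continuity on $K$ shows that all points of a chain have the same $r$ and $d_i$, and the same $\chi_i$ up to $o(1)$. This also holds for points of $K$ within $N^{-c/2}$ of the chain. Changing $\chi_i$ by $o(1)$ changes $e^{\chi_in}$ by a factor $N^{o(1)}$, so we need not say at which of these points it is evaluated.

\begin{prop}\label{p:cone}
There is $\theta>0$, with $1/\theta$ an integer, such that every tangent chain has the following property. Let $0\le l,l'<k$, and put $t=(l'-l)m$ and $u=|\Pi_i(\zeta_l)v_l|$. If
\[
u\ge N^{-\theta}|v_l|\qquad\text{and}\qquad u\min(1,e^{\chi_it})\ge N^c\omega,
\]
then $|v_{l'}|\ge N^{-o(1)}e^{\chi_it}u$.
\end{prop}

The proof is in Appendix \ref{a:cone}. This proposition says nothing about components much smaller than the whole vector. It will therefore confine vectors only to sets of the form
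\[
\cV(\zeta,b):=\{v\in\R^{2d}:\ |\Pi_i(\zeta)v|\le\max(N^{-\theta}|v|,b_i)\text{ for all }i\},
\]
where $\zeta\in K$ and $b_i\ge N^{-1}$. Such a set can be much larger than the box with sides $b_i$. For our two purposes it nevertheless behaves like that box, as we prove in Appendix \ref{a:scales}.

\begin{prop}\label{p:scales}
\textup{(a)} If $Z\subset\R^{2d}$ has diameter at most $1$ and $Z-Z\subset\cV(\zeta,b)$, then $\Leb(Z)\le C\prod_ib_i^{d_i}$.

\textup{(b)} Suppose $F(u)=\sum_{v\in\T_N}F_v\,e^{2\pi iN\sigma(u,v)}$ is nonnegative on $\T_N$, and $F_v$ is negligible for $v\notin\cV(\zeta,b)$. Then
\[
F(0)\le CF_0\prod_i(Nb_i)^{d_i}+O(N^{-\infty}).
\]
\end{prop}

\section{Main Result and Proof}\label{s:main}

\begin{thm}\label{t:main}
Let $U$ and $\phi$ be as in \S\ref{ss:model}. Let $\cN$ be a measurement of $\pi$ of strength $\gamma\in(0,1)$, where $\pi$ satisfies \eqref{eq:obs}, and let $\Phi=U\cN(\cdot)U^*$. Suppose $n/\log N\to\tau\in(0,\infty)$. With $\beta$ as in \eqref{eq:beta}, put
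\[
s_-(z):=\sum_{j=1}^d\min\{1,(\lambda_j(z)\tau+\beta)_+\},\qquad
s_+(z):=\min\Big\{d,\sum_{j=1}^d(\lambda_j(z)\tau+\beta)_+\Big\}.
\]
Then for every $\varepsilon>0$, the inequalities
\[
s_-(z)-\varepsilon\le\frac{\cS(\Phi^n\rho_z)}{\log N}\le s_+(z)+\varepsilon
\]
hold for all $z$ outside a set whose Lebesgue measure tends to $0$ as $N\to\infty$.
\end{thm}

\begin{rem}
We have $s_-=s_+$ if $\lambda_1\tau+\beta\le1$, if $\lambda_d\tau+\beta\ge1$, or if all the $\lambda_j$ are equal. This gives the theorem stated in \S\ref{ss:model}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $c$ and $k$ as in \S\ref{ss:evolution}. The channel $\Phi$ is unital, so the entropy is nondecreasing in $n$. Rounding $n$ down or up, we may assume $n=km$. We will prove both inequalities with $O(c)$ in place of $\varepsilon$, outside a set of measure at most $3c$. This suffices, since $c$ can be taken arbitrarily small.

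\medskip\noindent\emph{Step 1: Removing atypical orbits.}
Take a partition at scale $\frac12N^{-c}$. Keep the functions whose support meets $K_m$, and assign to each of them a point of $K_m$ in its support. This gives a set $\cA\subset K_m$ with $|\cA|\le CN^{2dc}$, and real symbols $g_\zeta\in S_c$ supported in $B(\zeta,N^{-c})$ for $\zeta\in\cA$. Their sum $g\in S_c$ takes values in $[0,1]$ and equals $1$ on $K_m$. Let $P_\zeta:=\Op(g_\zeta)$ and $G:=\Op(g)$.

Let $V_1,\dots,V_k$ be independent copies of $V$, and define
\[
\psi:=V_k\cdots V_1\psi_z,\qquad\tilde\psi:=V_kG\cdots V_1G\psi_z .
\]
Then $\Phi^n\rho_z=\E|\psi\rangle\langle\psi|$. Similarly $\tilde\rho:=\E|\tilde\psi\rangle\langle\tilde\psi|$ equals $\Psi^k\rho_z$, where $\Psi(X):=\Phi^m(GXG)$.

For any unitary $V'$, \eqref{eq:resolution} and (S4) give
\[
\int\|(I-G)V'\psi_z\|^2\,dz=N^{-d}\tr(I-G)^2\le3\Leb(K^c)+o(1).
\]
Also $\|G\|\le C_d+1$ by (S1). We telescope $\psi-\tilde\psi$, inserting one $G$ at a time, to obtain
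\[
\int\E\|\psi-\tilde\psi\|^2\,dz\le C(k,d)\Leb(K^c)+o(1).
\]
Choose $K$ so that the right side is at most $c^4$ and $\Leb(K^c)\le c$. By Markov's inequality, outside a set of measure $2c$ we have
\begin{equation}\label{eq:good}
z\in K,\qquad\E\|\psi-\tilde\psi\|^2\le c^2,\qquad\text{and hence}\qquad\|\Phi^n\rho_z-\tilde\rho\|_{\mathrm{tr}}\le3c .
\end{equation}

\medskip\noindent\emph{Step 2: The lower bound.}
We claim that for $z\in K$,
\begin{equation}\label{eq:opnorm}
\|\tilde\rho\|\le N^{-s_-(z)+O(c)}.
\end{equation}
To prove this we translate the state at an intermediate time and study the effect on the final state. Put
\[
A:=1-\gamma_0,\qquad B:=1-\gamma,\qquad\vartheta:=\frac{A}{A+B}\in(0,\tfrac12],\qquad l:=\lceil\vartheta k\rceil .
\]
Let $X:=\Psi^l\rho_z\ge0$. For $\zeta\in\cA$, choose a real $g'_\zeta\in S_c$ which is supported in $B(\zeta,2N^{-c})$ and equals $1$ near $\supp g_\zeta$. Let $X_\zeta:=\Op(g'_\zeta)X\Op(g'_\zeta)\ge0$. By the Cauchy--Schwarz inequality and (S2),
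\begin{equation}\label{eq:CS}
GXG\le|\cA|\sum_{\zeta\in\cA}P_\zeta XP_\zeta=|\cA|\sum_{\zeta\in\cA}P_\zeta X_\zeta P_\zeta+O(N^{-\infty}).
\end{equation}
Fix $\zeta\in\cA$ and a unit vector $\eta\in H_N$. Define a positive linear functional and a nonnegative function on $\T_N$ by
\[
L(Y):=\big\langle\eta,\Psi^{k-l-1}\Phi^m(P_\zeta YP_\zeta)\eta\big\rangle,\qquad F(u):=L(W_uX_\zeta W_u^*).
\]
By \eqref{eq:CS}, it suffices to show $F(0)\le N^{-s_-(z)+O(c)}$ uniformly in $\zeta$ and $\eta$. By \eqref{eq:weyl}, the Fourier coefficients of $F$ are
\[
F_v=\widehat{X_\zeta}(v)\,L(W_v).
\]
Since $\Phi$ is unital and trace preserving, $F_0=N^{-d}\tr(X_\zeta)L(I)\le CN^{-d}$.

We now locate the other coefficients. In each of the two factors of $F_v$, expand every $\Psi$ as
\[
\Psi(Y)=\sum_{\zeta'\in\cA}\Phi^m(P_{\zeta'}YG).
\]
This gives polynomially many terms, indexed by sequences $\zeta_0,\dots,\zeta_{k-1}\in\cA$ with $\zeta_l=\zeta$. Proposition \ref{p:local} with $\delta=c$, and \eqref{eq:coherent}, show that a term is negligible unless this sequence is a chain and $|\zeta_0-z|\le N^{-c/2}$. If there is no such chain, then $F$ is negligible and we are done.

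In each remaining term, expand $\rho_z$ and the output of each window in the basis of translations. Apply Proposition \ref{p:displace} to the windows, (S4) to the two factors $\Op(g'_\zeta)$, and \eqref{eq:coherent} to $\rho_z$. We find that $F_v$ is negligible unless there is a tangent chain over such a chain, with error $\omega=N^{-1+4c}$, satisfying
\begin{equation}\label{eq:constraints}
v_l=v,\qquad|v_0|\le N^{-\gamma_0+2c},\qquad|v_{k-1}|\le N^{-\gamma+2c}.
\end{equation}
For such a $v$ we have $v\in\cV(\zeta,b)$, where
\[
b_i:=N^{6c}\max\Big\{N^{-1},\ \min\big(N^{-\gamma_0}e^{\chi_ilm},\ N^{-\gamma}e^{-\chi_i(k-l)m}\big)\Big\}.
\]
Indeed, suppose $|\Pi_i(\zeta)v|>\max(N^{-\theta}|v|,b_i)$. If the inner minimum is the first term, Proposition \ref{p:cone} with $l'=0$ gives $|v_0|\ge N^{-\gamma_0+5c}$. If it is the second, the same proposition with $l'=k-1$ gives $|v_{k-1}|\ge N^{-\gamma+5c}$. Both contradict \eqref{eq:constraints}.

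Proposition \ref{p:scales}(b) now yields
\[
F(0)\le CN^{-d}\prod_i(Nb_i)^{d_i}+O(N^{-\infty}).
\]
Consider a pair of exponents $\pm\lambda_j(z)$, and let $x=\lambda_j(z)\tau$. By \eqref{eq:window}, their contribution to $\log_N\prod_i(Nb_i)^{d_i}$ is
\[
\big(\min\{A+\vartheta x,\ B-(1-\vartheta)x\}\big)_++(A-\vartheta x)_++O(c).
\]
Apart from the $O(c)$, this equals $\min\{2A,A+B-x\}$ for $x\le A+B$, and $0$ for larger $x$. Now $A+B=1-\beta$ and $2A=1-\beta_+$. So in both cases it equals $1-\min\{1,(x+\beta)_+\}$. Summing over $j$ proves \eqref{eq:opnorm}.

Write \eqref{eq:opnorm} as $\|\tilde\rho\|\le N^{-s}$, and assume \eqref{eq:good}. If $s\le c$ the lower bound is trivial. Otherwise, let $E$ be the spectral projection of $\Phi^n\rho_z$ onto the eigenvalues above $N^{-s+c}$. Its rank is at most $N^{s-c}$, so $\tr(E\,\Phi^n\rho_z)\le3c+N^{-c}$. Hence
\[
\cS(\Phi^n\rho_z)\ge(1-3c-N^{-c})(s-c)\log N\ge(s_-(z)-O(c))\log N .
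\]

\medskip\noindent\emph{Step 3: Counting itineraries.}
Define two scales by
\[
R:=N^{\gamma_0-1+c},\qquad
\varrho:=\begin{cases}N^{-\gamma-2c},&\gamma<\frac12,\\ N^cR,&\gamma\ge\frac12.\end{cases}
\]
In both cases $N^cR\le\varrho\le N^{-2c}$. Let $(\varphi_q)$ be a partition at scale $\varrho$. Call a sequence $\mathbf q=(q_0,\dots,q_{k-1})$ of its grid points an \emph{itinerary of $z$} if each $q_j$ is within $2N^{-c}$ of $K_m$, and there are points $y_0=z,y_1,\dots,y_{k-1}$ with
\begin{equation}\label{eq:itin}
|y_j-q_j|\le2\varrho,\qquad|y_{j+1}-\phi^my_j|\le N^{c/10}R .
\end{equation}
Let $I(z)$ be the number of itineraries of $z$. We claim that for $z\in K$ outside a set of measure $N^{-c}$,
\begin{equation}\label{eq:count}
I(z)\le N^{O(c)}\Theta(z),\qquad\Theta(z):=\prod_{j=1}^d\max\big\{1,e^{\lambda_j(z)n}R/\varrho\big\}.
\end{equation}

For each grid point fix a nearest point of $K_m$. Along an itinerary these points form a chain $(\zeta_j)$, by \eqref{eq:window}. Fix $q_0$. In the next two estimates the exponents are those of $\zeta_0$.

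First we count the sequences starting at $q_0$ which are itineraries of some point. By Taylor's formula,
\[
q_{j+1}\in\phi^mq_j+D\phi^m(\zeta_j)B(0,2\varrho)+B(0,4\varrho).
\]
By the uniformity in \eqref{eq:oseledets}, this leaves at most $N^{o(1)}\prod_i\max(1,e^{\chi_im})^{d_i}$ choices for $q_{j+1}$. So there are at most $N^{o(1)}e^{n(\lambda_1+\dots+\lambda_d)}$ such sequences.

Next fix one of them, and let $Z$ be the set of points having it as an itinerary. Given $z,z'\in Z$, choose $y_j,y_j'$ as in \eqref{eq:itin}. The differences $v_j=y_j-y'_j$ satisfy $|v_j|\le4\varrho$. By Taylor's formula they form a tangent chain with error $2N^{c/10}R$. Thus $v_0=z-z'$ lies in $\cV(\zeta_0,b)$, where now
\[
b_i:=N^{2c}\max\{R,\ \varrho e^{-(\chi_i)_+n}\}.
\]
This is trivial for the components with $\chi_i\le0$. For the others it follows from Proposition \ref{p:cone} with $l=0$ and $l'=k-1$. By Proposition \ref{p:scales}(a),
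\[
\Leb(Z)\le N^{O(c)}\varrho^{2d}\prod_{j=1}^d\max\{R/\varrho,e^{-\lambda_jn}\}.
\]

The product of the two estimates is at most $N^{O(c)}\varrho^{2d}\Theta(\zeta_0)$. Moreover $\Theta(z)=N^{o(1)}\Theta(\zeta_0)$ for $z\in K\cap B(q_0,2\varrho)$. Summing over the $O(\varrho^{-2d})$ values of $q_0$ gives $\int_KI(z)/\Theta(z)\,dz\le N^{O(c)}$. Markov's inequality proves \eqref{eq:count}.

\medskip\noindent\emph{Step 4: The upper bound.}
Assume \eqref{eq:good} and \eqref{eq:count}. We will find a subspace $\mathcal K\subset H_N$, independent of the kicks, such that
\begin{equation}\label{eq:subspace}
\log_N\dim\mathcal K\le\sum_{j=1}^d(\lambda_j(z)\tau+\beta)_++O(c),\qquad\operatorname{dist}(\tilde\psi,\mathcal K)=o(1)
\end{equation}
uniformly over tame $V_1,\dots,V_k$. For such operators, define
\[
\psi_{\mathbf q}(V_1,\dots,V_k):=V_k\Op(\varphi_{q_{k-1}})G\cdots V_1\Op(\varphi_{q_0})G\psi_z .
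\]

This vector is negligible unless $\mathbf q$ is an itinerary of $z$. To see this, insert a partition at scale $R$ in front of each $\Op(\varphi_{q_j})G$, and let $y_j$ denote its grid point. By (S2), \eqref{eq:coherent} and Proposition \ref{p:local} with $N^{-\delta}=R$, a term is negligible unless all of the following hold:
\begin{itemize}
\item each $B(y_j,R)$ meets $\supp\varphi_{q_j}\cap\supp g$;
\item $|y_0-z|\le3R$;
\item $|y_{j+1}-\phi^my_j|\le2N^{c/50}R$ for each $j$.
\end{itemize}
Replacing $y_0$ by $z$ then gives \eqref{eq:itin}.

Suppose first that $\gamma<\frac12$. By Proposition \ref{p:product}, the symbol $b_V$ varies by $O(N^{-c/2})$ on the support of each $\varphi_q$. The difference $b_V-\sum_qb_V(q)\varphi_q$ is therefore $O(N^{-c/2})$, and it is bounded in $S_{\gamma+2c}$. By (S1),
\[
\Big\|V-U^m\sum_qb_V(q)\Op(\varphi_q)\Big\|=o(1).
\]
Applying this to each of the $k$ windows gives
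\[
\tilde\psi=\sum_{\mathbf q}\Big(\prod_{j=1}^kb_{V_j}(q_{j-1})\Big)\psi_{\mathbf q}(U^m,\dots,U^m)+o(1).
\]
The kicks now appear only in unimodular coefficients. Let $\mathcal K$ be the span of the vectors $\psi_{\mathbf q}(U^m,\dots,U^m)$, where $\mathbf q$ runs over the itineraries of $z$. Since $R/\varrho=N^{\beta+3c}$, \eqref{eq:count} gives \eqref{eq:subspace}.

Suppose now that $\gamma\ge\frac12$, so that $\beta\ge0$. We have $\tilde\psi=\sum_{\mathbf q}\psi_{\mathbf q}(V_1,\dots,V_k)$. Let $a$ be the sum of those $\varphi_q$ whose support meets $B(\phi^mq_{k-1},N^{c/50}\varrho)$ for some itinerary $\mathbf q$ of $z$. By Proposition \ref{p:local} with $N^{-\delta}=\varrho$, the vector $(I-\Op(a))\tilde\psi$ is negligible. So $\tilde\psi$ is within a negligible distance of the spectral subspace $\mathcal K$ on which $|\Op(a)|\ge\frac12$. By (S4) and \eqref{eq:count},
\[
\dim\mathcal K\le4\tr\Op(a)^2\le N^{d+O(c)}\varrho^{2d}I(z)+o(1)\le N^{d\beta+O(c)}\Theta(z).
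\]
As $\Theta(z)\le e^{n\sum_j\lambda_j(z)}$, this gives \eqref{eq:subspace}.

By \eqref{eq:good} and \eqref{eq:subspace}, the weight of $\Phi^n\rho_z$ outside $\mathcal K$ is at most $c^2+o(1)$. In particular $\mathcal K\ne0$. Pinching with respect to $\mathcal K\oplus\mathcal K^\perp$ does not decrease entropy, so
\[
\cS(\Phi^n\rho_z)\le\log2+\log\dim\mathcal K+(c^2+o(1))\,d\log N .
\]
Since also $\cS\le d\log N$, this proves the upper bound.
\end{proof}

\section{Illustrations}\label{s:examples}

We give four examples of the theorem and of its limits.

First, take $d=1$, $M=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $U=\widehat M_Ne^{-2\pi iN\Op(p)}$, where $p$ depends only on $x$. This is the kicked rotor, with
\[
\phi(x,\xi)=(x+\xi-p'(x),\ \xi-p'(x)).
\]
The momentum is a smooth function of two consecutive positions, so \eqref{eq:obs} holds for the position measurement \eqref{eq:posmeas}. Thus, in measure,
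\[
\cS(\Phi^n\rho_z)=\min\{\log N,\ (\lambda_1(z)n+\beta\log N)_+\}+o(\log N).
\]
The same formula covers regular islands and chaotic regions. For the standard map with large parameter, a recent preprint \cite{OAI} shows that $\lambda_1>0$ on a set of positive measure. Our proof does not use that result.

Second, let $\gamma\ge\frac12$ and suppose $\tau\lambda_1\le2-2\gamma$ almost everywhere. Pesin's formula \cite{BP} states that the Kolmogorov--Sinai entropy of Lebesgue measure is $h_{KS}=\int\sum_j\lambda_j(z)\,dz$. Bounded convergence gives
\[
\int_{\T^{2d}}\cS(\Phi^n\rho_z)\,dz=h_{KS}\,n+d(2\gamma-1)\log N+o(\log N).
\]

Third, let $U$ be a tensor product of $d$ maps with one degree of freedom, each measured separately. The entropy is additive, so the case $d=1$ shows that the limit is $s_-(z)$ for every $\tau$. Hence the lower bound in Theorem \ref{t:main} is attained, and the condition $\lambda_1\tau+\beta\le1$ in \S\ref{ss:model} cannot be relaxed for general maps. We do not determine the limit for general $\phi$ when $s_-<s_+$.

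Finally, consider $\gamma=0$, which is the fixed position measurement of \cite{BO}. Here $f_q(x)=f(x-q)$ for a fixed $f\in C^\infty(\T)$ of norm $1$, and the kick $j/N$ has probability $|\hat f(j)|^2$. Each step increases the entropy by at most the Shannon entropy $H_f$ of this law, so $\cS(\Phi^n\rho_z)\le nH_f$. Take a hyperbolic cat map with exponent $\lambda$, and take $f$ so close to a constant that $H_f<2\lambda/3$. At $\tau=3/(2\lambda)$ the formula with $\beta=-\frac12$ would give the limit $1$, whereas $\tau H_f<1$. So the restriction $\gamma>0$ is needed.

\appendix

\section{Propagation over One Window}\label{a:window}

We prove the three propositions of \S\ref{ss:evolution} by iterating estimates for a single step. A loss of a fixed factor $C$ at each step is harmless for negligible errors, since $C^m$ is bounded by a power of $N$.

\begin{proof}[Proof of Proposition \ref{p:local}]
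For $0\le s\le m$ let $r_s:=10e^{\Lambda s}N^{-\delta}$. Choose $a_s\in S_\delta$ equal to $1$ on $B(\phi^s\zeta,r_s)$ and supported in $B(\phi^s\zeta,r_s+N^{-\delta})$. The kicks have size at most $N^{-\delta}$, and $\phi$ has Lipschitz constant at most $e^{\Lambda-1}$. So
\[
\phi(\supp a_s+w_{s+1})\subset B(\phi^{s+1}\zeta,r_{s+1}/2).
\]
By \eqref{eq:weyl}, (S2) and (S3), the operator $(I-\Op(a_{s+1}))UW_{w_{s+1}}\Op(a_s)$ is negligible.

Write $V^{(s)}:=UW_{w_s}\cdots UW_{w_1}$ and $\epsilon_s:=\|(I-\Op(a_s))V^{(s)}\Op(a)\|$. Then $\epsilon_0$ is negligible and $\epsilon_{s+1}\le C\epsilon_s+O(N^{-\infty})$. Hence
\begin{equation}\label{eq:localstep}
V^{(s)}\Op(a)=\Op(a_s)V^{(s)}\Op(a)+O(N^{-\infty}),\qquad0\le s\le m .
\end{equation}
By \eqref{eq:window}, $a'$ and $a_m$ have disjoint supports, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:product}]
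Let $\delta:=\gamma+3c/2<\frac12$. The symbols $e_{Nw_s}$ are bounded in $S_{\gamma+c}$. By \eqref{eq:deriv} and \eqref{eq:window}, the symbols $e_{Nw_s}\circ\phi^j$ with $j\le m$ are bounded in $S_{\gamma+c+c/100}$. They are unimodular, so by Leibniz's rule any product of at most $m$ of them is bounded in $S_\delta$. Now
\[
V=U^m\,(U^{1-m}W_{w_m}U^{m-1})\cdots(U^{-1}W_{w_2}U)\,W_{w_1}.
\]
Applying (S3) repeatedly gives
\[
\|U^{1-s}W_{w_s}U^{s-1}-\Op(e_{Nw_s}\circ\phi^{s-1})\|=O(mN^{2\delta-1}).
\]
Multiply the factors one at a time using (S2). The exact factors are unitary, so the errors add, to a total of $O(m^2N^{2\delta-1})=o(1)$.
\end{proof}

For Proposition \ref{p:displace} we need to know how one step changes a displacement.

\begin{lem}\label{l:onestep}
Let $a\in S_c$ be supported in $B(\zeta,r)$, where $N^{-c}\le r\le1$. Let $v\in\T_N$ and $y:=\phi(\zeta)-\phi(\zeta-v)$. The coefficient of $U\Op(a)W_vU^*$ at $v'$ is negligible unless
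\[
|v'-y|\le N^{c/100}\epsilon,\qquad\text{where }\epsilon:=r|v|+N^{-1+2c}.
\]
\end{lem}

\begin{proof}
Let $\kappa$ be a standard basis vector of $\Z^{2d}$, and let $T(X):=\Op(e_\kappa)X\Op(e_\kappa)^*$. By \eqref{eq:weyl}, $T(W_{v'})=e_\kappa(v')W_{v'}$. By (S3), $U^*\Op(e_\kappa)U=\Op(b)+O(N^{-\infty})$ with $b\in e_\kappa\circ\phi+N^{-1}S_0$. Hence
\[
T\big(U\Op(a)W_vU^*\big)=U\Op(b)\Op(a)\Op\big(\bar b(\cdot-v)\big)W_vU^*+O(N^{-\infty}).
\]
Consider the function $e_\kappa(\phi(\cdot)-\phi(\cdot-v))-e_\kappa(y)$. It vanishes at $\zeta$, and its derivatives of positive order are $O(|v|)$. Since $r\ge N^{-c}$, its product with $a$ lies in $r|v|S_c$. By (S2),
\[
(T-e_\kappa(y))\big(U\Op(a)W_vU^*\big)=\epsilon\,U\Op(a_1)W_vU^*+O(N^{-\infty}),
\]
where $a_1\in S_c$ is supported in $\supp a$.

Iterate this $J$ times, and let $C_{v'}$ be the coefficient in question. We get
\[
|e_\kappa(v')-e_\kappa(y)|^J\,|C_{v'}|\le C_J\epsilon^J+O(N^{-\infty}).
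\]
For some $\kappa$ we have $|e_\kappa(v')-e_\kappa(y)|\ge|v'-y|/C$. As $J$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:displace}]
Let $X_0:=\Op(a)W_v\Op(a')$. By \eqref{eq:weyl}, (S2) and (S4), its coefficients are negligible at distance more than $N^{-1+2c}$ from $v$.

For the first condition, it therefore suffices to show that $\Phi^2(W_u)$ is negligible unless $|u|\le CN^{-\gamma+c}$. We have
\[
\Phi^2(W_u)=\widehat\nu(u)\,U\cN(UW_uU^*)U^* .
\]
Write $W_u=\sum_q\Op(\varphi_q)W_u$, using a partition at scale $N^{-c}$. By Definition \ref{d:meas} and Lemma \ref{l:onestep}, $\Phi^2(W_u)$ is negligible unless there are $q$ and $u'$ with
\[
|\pi u|,\,|\pi u'|\le N^{-\gamma+c},\qquad|u'-\phi(q)+\phi(q-u)|\le N^{-c/2}|u|+N^{-1+3c}.
\]
Then \eqref{eq:obs}, applied to $q$ and $q-u$, gives $|u|\le C(N^{-\gamma+c}+N^{-c/2}|u|)$, as required.

For the second condition we may assume $|v|\le N^{-\gamma+2c}$, and it is enough to treat $VX_0V^*$ for tame $V$. Use the notation of \eqref{eq:localstep} with $\delta=c$, and put $X_s:=V^{(s)}X_0V^{(s)*}$. Define
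\[
r_*:=N^{-3c/4}|v|+N^{-1+5c/2},\qquad\mathcal B_s:=B\big(D\phi^s(\zeta)v,\ e^{\Lambda s}r_*\big).
\]
Let $Y_s$ be the part of $X_s$ with displacements in $\mathcal B_s$, and let $\epsilon_s$ be the Hilbert--Schmidt norm of $X_s-Y_s$. Then $\epsilon_0$ is negligible. By \eqref{eq:localstep},
\[
\|X_s-\Op(a_s)Y_s\|_{HS}\le C\epsilon_s+O(N^{-\infty}).
\]

Let $u\in\mathcal B_s$, so that $|u|\le N^{c/100}(|v|+r_*)\le N^{-c}$. Conjugation by $W_{w_{s+1}}$ turns $\Op(a_s)W_u$ into a unimodular multiple of $\Op(a_s(\cdot-w_{s+1}))W_u$. This symbol is supported in $B(\phi^s\zeta,N^{-c+c/50})$. By Lemma \ref{l:onestep} and Taylor's formula, after conjugation by $U$ the only displacements $u'$ with non-negligible coefficients satisfy
\[
|u'-D\phi(\phi^s\zeta)u|\le2N^{-c+3c/100}|u|+N^{-1+2c+c/100}\le r_* .
\]
Since $e^{\Lambda-1}e^{\Lambda s}+1\le e^{\Lambda(s+1)}$, these $u'$ lie in $\mathcal B_{s+1}$. Thus $\epsilon_{s+1}\le C\epsilon_s+O(N^{-\infty})$, and $\epsilon_m$ is negligible. Finally, $e^{\Lambda m}r_*\le N^{-c/2}|v|+N^{-1+3c}$.
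\end{proof}

\section{Growth along a Chain}\label{a:cone}

\begin{proof}[Proof of Proposition \ref{p:cone}]
By compactness, the projections $\Pi_i$ are bounded on $K$, and distinct exponents there differ by at least some $\Delta>0$. Choose $\theta\le c/10$ with $1/\theta$ an integer and $\theta<\Delta\tau/(3k)$. Then $e^{\Delta m}\ge N^{3\theta}$.

We first put the hypothesis in a form which is symmetric in time. Let $A_j:=D\phi^m(\zeta_j)$. By \eqref{eq:window},
\[
|v_j-A_j^{-1}v_{j+1}|\le N^{c/100}(N^{-c/2}|v_j|+\omega),
\]
and hence $|v_j|\le2N^{c/100}(|v_{j+1}|+\omega)$. Also $A_j^{-1}=D\phi^{-m}(\phi^m\zeta_j)$ differs from $D\phi^{-m}(\zeta_{j+1})$ by $O(N^{c/50-c/2})$. So for both signs,
\begin{equation}\label{eq:symmetric}
|v_{j\pm1}-D\phi^{\pm m}(\zeta_j)v_j|\le N^{-c/3}|v_j|+N^{c/10}\omega,\qquad|\zeta_{j\pm1}-\phi^{\pm m}\zeta_j|=o(1).
\end{equation}
We use only \eqref{eq:symmetric} below. Replacing $\phi$ by $\phi^{-1}$ if necessary, we may assume $l'\ge l$.

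Write $v_j=v_j^++v_j^-$, where $v_j^+:=\sum_{i'\le i}\Pi_{i'}(\zeta_j)v_j$. We show by induction that for $l\le j\le l'$,
\begin{equation}\label{eq:induct}
|v_j^+|\ge C^{-1}N^{-\theta}|v_j|,\qquad|v_j^+|\ge N^{-o(1)}e^{\chi_i(j-l)m}u .
\end{equation}
This holds for $j=l$, because $u=|\Pi_i(\zeta_l)v_l^+|\le C|v_l^+|$.

Assume \eqref{eq:induct} for some $j<l'$. The second hypothesis on $u$ then gives $|v_j^+|\ge N^{c/2}\omega$. Both $\zeta_j$ and $\phi^m\zeta_j$ lie in $K$, so
\[
|A_jv_j^+|\ge N^{-o(1)}e^{\chi_im}|v_j^+|,\qquad
|A_jv_j^-|\le N^{o(1)}e^{(\chi_i-\Delta)m}|v_j|\le N^{-\theta}|A_jv_j^+| .
\]
The error in \eqref{eq:symmetric} is at most $N^{-c/5}|v_j^+|$. Since $e^{\chi_im}\ge N^{-c/100}$, this is also $o(|A_jv_j^+|)$. Thus
\[
v_{j+1}=A_jv_j^++o(|A_jv_j^+|).
\]
The vector $A_jv_j^+$ is fixed by $\sum_{i'\le i}\Pi_{i'}(\phi^m\zeta_j)$. By uniform continuity on $K$, this projection differs by $o(1)$ from the one at $\zeta_{j+1}$. So $|v_{j+1}^+|$ and $|v_{j+1}|$ both equal $(1+o(1))|A_jv_j^+|$, which proves \eqref{eq:induct} for $j+1$.

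There are fewer than $k$ steps, and $|v_{l'}|\ge C^{-1}|v_{l'}^+|$. The proposition follows.
\end{proof}

\section{Estimating across Scales}\label{a:scales}

\begin{proof}[Proof of Proposition \ref{p:scales}]
Let $J:=1/\theta$ and $r_j:=N^{-j\theta}$, so that $r_0=1$ and $r_J=N^{-1}$. Define
\[
s_{ij}:=\min\{r_j,\max(r_{j+1},b_i)\},\qquad Q_j:=\prod_i(s_{ij}/r_{j+1})^{d_i}.
\]
For each $i$, the product of $s_{ij}/r_{j+1}$ over $0\le j<J$ telescopes to $N\min(1,b_i)$. Hence
\begin{equation}\label{eq:telescope}
Q_0Q_1\cdots Q_{J-1}\le\prod_i(Nb_i)^{d_i}.
\end{equation}
Both parts rest on the following consequence of the definition of $\cV$, in which $C_K\ge1$ bounds the projections on $K$:
\begin{equation}\label{eq:box}
v\in\cV(\zeta,b)\ \text{ and }\ |v|\le r_j\quad\Longrightarrow\quad|\Pi_i(\zeta)v|\le C_Ks_{ij}\ \text{ for all }i .
\end{equation}

(a) By \eqref{eq:box}, a subset of $Z$ of diameter at most $r_j$ can be cut into at most $CQ_j$ subsets of diameter at most $r_{j+1}$. After $J$ steps, \eqref{eq:telescope} shows that $Z$ is covered by $C\prod_i(Nb_i)^{d_i}$ sets of diameter at most $N^{-1}$. Since $\sum_id_i=2d$, this proves (a).

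(b) For $0<r\le1$, define the largest local average
\[
\mathcal M(r):=\max_{u\in\T_N}\ r^{2d}\sum_{\kappa\in\Z^{2d},\ |\kappa|\le1/r}F(u-\kappa/N).
\]
Since $F\ge0$, we have $F(0)\le\mathcal M(1)$ and $\mathcal M(N^{-1})\le CF_0$. By \eqref{eq:telescope}, it suffices to prove
\begin{equation}\label{eq:recursion}
\mathcal M(r_j)\le CQ_j\,\mathcal M(r_{j+1})+O(N^{-\infty}).
\end{equation}

For $a\in C_c^\infty(B(0,\frac12))$, let $\check a(y):=\int a(v)e^{2\pi i\sigma(y,v)}\,dv$. Poisson summation gives
\begin{equation}\label{eq:poisson}
F^a(u):=\sum_va(v)F_v\,e^{2\pi iN\sigma(u,v)}=\sum_{\kappa\in\Z^{2d}}\check a(\kappa)F(u-\kappa/N).
\end{equation}
Fix $a_0\in C_c^\infty(B(0,\frac14))$ with $\check a_0\ge0$ everywhere and $\check a_0\ge1$ on the unit ball. A multiple of the self-convolution of a narrow, even, nonnegative bump will do. Let $a_1(v):=a_0(v/r_j)$. By \eqref{eq:poisson} and the positivity of $F$,
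\[
\mathcal M(r_j)\le\max_uF^{a_1}(u).
\]

Let $\chi\in C_c^\infty(\R^{2d})$ equal $1$ on the closed unit ball, and put
\[
a_2(v):=a_1(v)\prod_i\chi\Big(\frac{\Pi_i(\zeta)v}{C_Ks_{ij}}\Big).
\]
By \eqref{eq:box}, $a_2=a_1$ on $\cV(\zeta,b)$, so $F^{a_1}-F^{a_2}$ is negligible. The support of $a_2$ has volume at most $C\prod_is_{ij}^{d_i}=CQ_jr_{j+1}^{2d}$, and $|\partial^\alpha a_2|\le C_\alpha r_{j+1}^{-|\alpha|}$. Integration by parts gives
\[
|\check a_2(\kappa)|\le CQ_j\,r_{j+1}^{2d}\,(1+r_{j+1}|\kappa|)^{-2d-1}.
\]
Insert this in \eqref{eq:poisson}, and cover $\Z^{2d}$ by balls of radius $1/r_{j+1}$ with bounded overlap. Using $F\ge0$ once more, we obtain $|F^{a_2}|\le CQ_j\mathcal M(r_{j+1})$. This proves \eqref{eq:recursion}.
\end{proof}

\end{document}
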